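# Arbitrarily slow Möbius cancellation for smooth and analytic diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algom and Wang constructed symbolic systems that satisfy Sarnak's conjecture and whose logarithmic Möbius averages decay arbitrarily slowly. We obtain the stronger lower bound for ordinary averages at every large time, and we obtain it in smooth dynamics with fixed smooth observables. The examples include volume-preserving diffeomorphisms topologically conjugate to minimal translations, diffeomorphisms of every closed manifold of dimension at least three, and members of an explicit real-analytic family. If Sarnak's conjecture is true, dimension three is optimal.

## 1. Introduction

For a bounded sequence $u$ put
$$A_N(u)=\frac1N\sum_{n\le N}\mu(n)u_n .$$
A continuous map $T$ of a compact metric space $X$ is *Möbius disjoint* if $A_N(f(T^nx))\to0$ for all $f\in C(X)$ and $x\in X$. Sarnak's conjecture says that this holds whenever $T$ has zero topological entropy. A *rate* is a positive nonincreasing sequence $\tau(N)\to0$.

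### Previous results

For every rate $\tau$, Algom and Wang constructed Möbius disjoint systems of zero entropy, with a continuous $f$ and a point $x$, satisfying
$$\limsup_{N\to\infty}\frac{A_N(f(T^nx))}{\tau(N)}>0\quad\text{in [1]},\qquad
\liminf_{N\to\infty}\frac1{\tau(N)\log N}\sum_{n\le N}\frac{\mu(n)f(T^nx)}n>0\quad\text{in [2]}.$$
In [2] one has $|f|\equiv1$, and [1] also treats other bounded weights. These are the strongest results on the question that I know of. In both papers the space is totally disconnected and the system is not minimal. They leave open whether minimality or smoothness forces a rate, and whether the ordinary averages can stay large at all times.

### New results

Call $(T,f,x)$ **$\tau$-slow** if $f$ is real and
$$\frac1N\sum_{n\le N}\mu(n)f(T^nx)\ge\tau(N)\qquad\text{for all sufficiently large }N.$$
Arbitrary slowness in this sense gives both bounds above. Indeed,
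$$\sum_{n\le N}\frac{\mu(n)u_n}{n}=A_N(u)+\sum_{M<N}\frac{A_M(u)}{M+1}.$$
So slowness for the rate $\tau(N)+(\log 2N)^{-1/2}$ makes the logarithmic average at least $\tau(N)$ for all large $N$.

Write $\mathbb T=\mathbb R/\mathbb Z$.

**Theorem 1.** Let $d\ge8$ and $f(x)=\cos2\pi x_1+\cos2\pi x_2$ on $\mathbb T^d$. For every rate $\tau$ there are a volume-preserving $C^\infty$ diffeomorphism $T$ of $\mathbb T^d$, topologically conjugate to a minimal translation, and a point $x$ such that $(T,f,x)$ is $\tau$-slow.

Such a $T$ is minimal, uniquely ergodic, equicontinuous, of zero entropy, and Möbius disjoint.

**Theorem 2.**

(a) Every closed manifold of dimension at least $3$ carries a $C^\infty$ function $f$ with the following property. For every rate $\tau$ there are a Möbius disjoint $C^\infty$ diffeomorphism $T$ of zero entropy and a point $x$ such that $(T,f,x)$ is $\tau$-slow.

(b) Assume Sarnak's conjecture. There is a single rate $\tau_*$ such that
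$$\sup_x|A_N(f(T^nx))|=o(\tau_*(N))$$
for every zero-entropy $C^{1+\gamma}$ diffeomorphism $T$ (any $\gamma>0$) of a closed manifold of dimension at most $2$, and every Hölder function $f$.

For the analytic examples, let $L=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and define
$$\mathcal M=(\mathbb R\times\mathbb T^2\times\mathbb T^2)/\big((s+1,\theta,y)\sim(s,\theta,Ly)\big),$$
$$\rho(s,\theta)=\tfrac19(\sin^2\pi s+\sin^2\pi\theta_1+\sin^2\pi\theta_2)^2 .$$
For $\alpha\in(0,1)^2$, let $T_\alpha$ be the time-one map of the real-analytic vector field
$$\rho\,(\partial_s+\alpha_1\partial_{\theta_1}+\alpha_2\partial_{\theta_2})$$
on the closed $5$-manifold $\mathcal M$.

**Theorem 3.** There is a real-analytic function $f$ on $\mathcal M$ with the following property. For every rate $\tau$ there are $\alpha$ and $x$ such that $T_\alpha$ has zero entropy, is Möbius disjoint, and $(T_\alpha,f,x)$ is $\tau$-slow.

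Part (a) of the last theorem contains the main theorem of [2], including the condition $|f|\equiv1$. Part (b) shows that for merely continuous observables every infinite Möbius disjoint orbit is an example.

**Theorem 4.** Let $\tau$ be a rate.

(a) There is a regular Toeplitz sequence $\xi\in\{\pm1\}^{\mathbb Z}$ with $A_N(\xi)\ge\tau(N)$ for all large $N$. Its subshift is minimal, uniquely ergodic, of zero entropy, and Möbius disjoint.

(b) If $(X,T)$ is any Möbius disjoint system and $x$ has an infinite forward orbit, then $(T,f,x)$ is $\tau$-slow for some $f\in C(X)$.

Only Theorem 2(b) is conditional. The dimensions in Theorems 1 and 3 are not claimed to be optimal.

### Sources of ideas

Three ideas come from [1, 2]: running a system of positive entropy slowly, alternating between factors, and proving disjointness through measures carried by fixed points. Theorem 1 uses the Anosov–Katok conjugation method [3], with a horseshoe written in the anti-integrable form of Aubry and Abramovici. The path-crossing argument in Theorem 2 is the standard one for topological horseshoes, as in the work of Kennedy and Yorke. Karagulyan [7] showed that subshifts of finite type with positive entropy correlate with $\mu$. Theorem 3 combines flows with a stopping point [10, 11] and interlaced Liouville numbers of the kind used by Khintchine and Yoccoz.

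## 2. Preliminaries

We use Davenport's estimate [4], in the form
$$\sup_\theta\Big|\sum_{n\in I}\mu(n)e^{2\pi in\theta}\Big|\ll\frac N{\log^22N}\qquad\text{for intervals }I\subset[1,N],\tag{1}$$
and the Matomäki–Radziwiłł theorem [9], in the form
$$\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big|\frac1H\sum_{h=1}^H\mu(n+h)\Big|=0.\tag{2}$$
By Fourier expansion, (1) also holds with $n$ restricted to a residue class, uniformly in the class and its modulus. Squarefree integers have positive density in every reduced residue class. By (1), so do the integers with $\mu(n)=1$.

For $E\subset\mathbb N$ write $E(N)=\#(E\cap[1,N])$. Define
$$E_{q,R}=\{n>R:\ n\equiv1\ (\mathrm{mod}\ q),\ \mu(n)=1,\ \mu(n+h)=0\text{ for }0<|h|\le R\}.$$
These sets decrease as $R$ increases. Distinct elements of $E_{q,R}$ are more than $R$ apart.

**Lemma 5.** Each $E_{q,R}$ has positive lower density.

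*Proof.* For $0<|h|\le R$ choose distinct primes $p_h>qR$. The congruences $n\equiv1\pmod q$ and $n\equiv-h\pmod{p_h^2}$ define a reduced residue class. Every $n>R$ in this class with $\mu(n)=1$ lies in $E_{q,R}$. ∎

**Lemma 6.** (a) Suppose $(b_n)$ has period $P$ and $|b_1|+\sum_{n=1}^{P}|b_{n+1}-b_n|\le V$. Then, with an absolute implied constant,
$$\Big|\sum_{n\le N,\ n\equiv a\ (q)}\mu(n)b_n\Big|\ll\frac{VN}{\log2N}.$$

(b) The map $(F,\alpha,z)\mapsto\big(A_N(F(z+(n-1)\alpha))\big)_{N\ge1}$ is continuous from $C(\mathbb T^d)\times\mathbb T^d\times\mathbb T^d$ to the space $c_0$ with the supremum norm.

*Proof.* (a) The sequence $b$ is a linear combination of indicators of sets $[j,P]+P\mathbb Z$, with coefficients of total absolute value at most $V$. If $P>N$, such a set meets $[1,N]$ in an interval. If $P\le N$, the Fourier coefficients of its indicator modulo $P$ have $\ell^1$ norm $O(\log2N)$. In both cases apply (1).

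(b) The map is $1$-Lipschitz in $F$, so it suffices to treat a fixed trigonometric polynomial. Then each $A_N$ is continuous in $(\alpha,z)$, and $A_N\to0$ uniformly by (1). ∎

**Lemma 7** (cf. [1, 2]). If every $T$-invariant probability measure is carried by the fixed points of $T$, then $T$ has zero entropy and is Möbius disjoint.

*Proof.* The entropy vanishes by the variational principle. Let $u_n=f(T^nx)$. Limits of empirical measures are invariant, so $\sum_{n\le N}|u_{n+1}-u_n|=o(N)$. Thus, for fixed $H$,
$$A_N(u)=\frac1N\sum_{n\le N}u_n\cdot\frac1H\sum_{h=1}^H\mu(n+h)+o(1).$$
Now apply (2). ∎

## 3. Proof of Theorem 1

### 3.1. An auxiliary flow

We need a flow whose orbits can follow any prescribed finite pattern and then come to rest.

**Lemma 8.** There is a compactly supported, divergence-free $C^\infty$ vector field on $\mathbb R^3$, with flow $\phi$, points $y_D$ $(D\subset\mathbb Z)$ in its support, and a constant $C$, such that:

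1. $\phi_1y_D=y_{D-1}$, and $y_{\{0\}}\ne y_\varnothing$.
2. $|\phi_sy_D-\phi_sy_{D'}|\le C\,5^{-\operatorname{dist}(s,D\triangle D')}$ for all $s\in\mathbb R$.
3. For every $D$ and every integer $m\ge1$, some point $y$ of the support satisfies
$$|\phi_sy-\phi_sy_D|\le C\,5^{-\min(s,m-s)}\qquad(0\le s\le m),$$
and the curves $(\phi_sy)_{s\le0}$ and $(\phi_sy)_{s\ge m}$ have length at most $C$.

*Proof.* Choose a smooth $p:\mathbb R\to\mathbb R$ with $p(1/2)=0$ and $p(u)=10(u-i)$ for $|u-i|\le1/4$, $i=0,1$. Put $\Phi(u,v)=(p(u)-v,u)$.

By the contraction principle, the equations
$$u_j=1_D(j)+\frac{u_{j-1}+u_{j+1}}{10}\tag{3}$$
have a unique bounded solution on $\mathbb Z$, and $|u_j|\le5/4$. They also have a solution $\tilde u$ on $0\le j\le m$, with the same bound and with boundary values $\tilde u_{-1}=\tilde u_{m+1}=1/2$. For either solution, at each index where (3) holds,
$$|u_j-1_D(j)|\le\tfrac14,\qquad\Phi(u_j,u_{j-1})=(u_{j+1},u_j).$$
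Iterating (3) gives a comparison estimate. If two sequences bounded by $5/4$ satisfy the same equations at all indices $i$ with $|i-j|<k$, then they differ at $j$ by at most $\frac52\,5^{-k}$.

The map $\Phi$ is a rotation followed by a shear. It is therefore the time-one map of a Hamiltonian $K_r(u,v)$ that is $1$-periodic in $r$ and vanishes for $|r|\le1/4$. Cut $K$ off outside a large disc, leaving unchanged the time-one trajectories that start in $[-3,3]^2$. Let $b(u,v)$ be smooth, compactly supported, and equal to $1$ on that disc.

Choose a smooth $\chi:\mathbb R^2\times\mathbb T\to[0,1]$ supported in the box
$$|u-\tfrac12|<\tfrac18,\qquad|v|<3,\qquad|r|<\tfrac14,$$
and equal to $1$ on $\{\frac12\}\times[-2,2]\times\{0\}$. Put $\Psi=(u-\frac12)\chi$. With $X_{K_r}$ denoting the Hamiltonian field, define
$$W=X_{K_r}+b\,\partial_r+(\partial_r\Psi)\partial_u-(\partial_u\Psi)\partial_r .$$
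This field is compactly supported and divergence-free. On the slice $u=1/2$ of the box it equals $(1-\chi)\partial_r$.

Set $y_D=(u_0,u_{-1},0)$ and $y=(\tilde u_0,\tilde u_{-1},0)$. The orbit of $y_D$ avoids the box, and so does the orbit of $y$ for $0\le s\le m$. They therefore follow $\Phi$ at integer times. This gives (1) of the lemma, and the comparison estimate gives the two exponential bounds.

At time $m+3/4$ the orbit of $y$ is at $(\frac12,\tilde u_m,-\frac14)$. From then on it moves monotonically in the $r$ direction and cannot cross the rest point at $r=0$. At time $-3/4$ it is at $(\frac12,-\tilde u_0,\frac14)$, and the same argument applies backwards. This gives the length bounds.

Finally, transport $W$ to $\mathbb R^3$ by
$$(u,v,r)\mapsto(\sqrt{u+B}\cos2\pi r,\ \sqrt{u+B}\sin2\pi r,\ v).$$
For large $B$ this is an embedding of a neighbourhood of the support, with constant Jacobian. ∎

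### 3.2. The inductive step

Write points of $\mathbb T^4$ as $(t,y)\in\mathbb T\times\mathbb T^3$. Let $f_0(t,y)=\cos2\pi y_1$, and let $S_\alpha$ be translation by $\alpha$.

A *state* is a triple $\sigma=(H,\alpha,z)$, where $H$ is a volume-preserving $C^\infty$ diffeomorphism of $\mathbb T^4$ that preserves the coordinate $t$, $\alpha\in\mathbb Q^4/\mathbb Z^4$, and $z\in\mathbb T^4$. Put
$$T_\sigma=HS_\alpha H^{-1},\qquad A_N(\sigma)=A_N\big(f_0(H(z+(n-1)\alpha))\big).$$
Let $\operatorname{dist}(\sigma,\sigma')$ be the sum of the following quantities:

- the distance from $T_\sigma$ to $T_{\sigma'}$ in a fixed complete metric on $\mathrm{Diff}^\infty(\mathbb T^4)$;
- the uniform distances from $H$ to $H'$ and from $H^{-1}$ to $H'^{-1}$;
- $|\alpha-\alpha'|+|z-z'|+\sup_N|A_N(\sigma)-A_N(\sigma')|$.

**Proposition 9.** For every state $\sigma$ and $\eta>0$ there are $c>0$ and $N_0$ with the following property. For all $N_1\ge N_0$ and $\eta'>0$ there is a state $\sigma'$ such that
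$$\operatorname{dist}(\sigma,\sigma')<\eta,\qquad|\alpha-\alpha'|<\eta',$$
$$\min_{N_0\le N\le N_1}A_N(\sigma')>c,\qquad\inf_{N\ge N_0}A_N(\sigma')>-\eta'.$$

The essential point is that $c$ and $N_0$ do not depend on $N_1$ or $\eta'$.

*Proof.* **Step 1: the perturbation.** Put $F=f_0\circ H$ and $z=(t_*,y_*)$. Choose $q\ge1$ with $q\alpha=0$, and let $0<r<1/(4q)$.

The function $F(t_*,\cdot)$ is not constant on any open set. So we can transport the flow of Lemma 8 by a similarity in such a way that it is supported in the ball $B(y_*,r)$ and
$$\Delta:=F(t_*,y_{\{0\}})-F(t_*,y_\varnothing)>0.$$
Repeat it periodically under $q^{-1}\mathbb Z^3$. The resulting flow $\phi$ on $\mathbb T^3$ preserves volume, commutes with these translations, and moves no point by more than $2r$.

For positive integers $\ell,Q$ and a point $y\in B(y_*,r)$, define
$$w(t)=\frac Q{2\pi\ell}\sin\big(2\pi q(t-t_*)\big),\qquad G(t,\zeta)=(t,\phi_{w(t)}\zeta),$$
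$$\sigma'=(HG,\ \alpha',\ (t_*,y)),\qquad\alpha'=\alpha+\big(\tfrac1{qQ},0\big).$$
The map $G$ preserves volume and commutes with $S_\alpha$. Both $G$ and $G^{-1}$ are within $2r$ of the identity. By Lemma 6(b), we can fix $r$ so small that, for large $Q$ and all $\ell,y$, the terms of $\operatorname{dist}(\sigma,\sigma')$ other than the first have sum less than $\eta/2$.

For the first term, note that
$$GS_{\alpha'}G^{-1}(t,\zeta)=S_{\alpha'}\big(t,\ \phi_{w(t+1/(qQ))-w(t)}\zeta\big).$$
For each $j\ge0$, the $j$th derivative of $w(t+1/(qQ))-w(t)$ is at most $(2\pi q)^j/\ell$ in absolute value, uniformly in $Q$. So we can fix $\ell$ such that $\operatorname{dist}(\sigma,\sigma')<\eta$ for all large $Q$ and all $y$. Also $|\alpha-\alpha'|<\eta'$ for large $Q$.

From now on, constants $C$ may depend on $\sigma,q,\phi,\ell$, but not on later choices.

Let $F_n=F\circ S_{(n-1)\alpha}$, which depends only on $n$ modulo $q$. Then $A_N(\sigma')=A_N(u)$, where
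$$u_n=F_n(t_n,\phi_{s_n}y),\qquad t_n=t_*+\frac{n-1}{qQ},\qquad s_n=\frac Q{2\pi\ell}\sin\frac{2\pi(n-1)}Q .$$

**Step 2: a pattern that correlates with $\mu$.** Let $E=E_{q\ell,R}$ and $D=(E-1)/\ell\subset\mathbb Z$. Put
$$v_n=F_n(t_*,\phi_{(n-1)/\ell}\,y_D),\qquad v_n^0=F_n(t_*,\phi_{(n-1)/\ell}\,y_\varnothing).$$
The sequence $v^0$ is periodic, so $A_N(v^0)\to0$. By parts 1 and 2 of Lemma 8,
$$v_n-v_n^0\ge\Delta-C5^{-R/\ell}\quad(n\in E),\qquad|v_n-v_n^0|\le C5^{-\operatorname{dist}(n,E)/\ell}\quad(n\ge1).$$
If $n\notin E$ and $\mu(n)\ne0$, then $\operatorname{dist}(n,E)>R$. Assign each such $n\le N$ to a nearest element of $E$. At most $E(N)+1$ elements are used. Hence
$$\sum_{n\le N}\mu(n)(v_n-v_n^0)\ge E(N)\big(\Delta-C5^{-R/\ell}\big)-2C\big(E(N)+1\big)\sum_{h>R}5^{-h/\ell}.$$
Fix $R$ so large that the right side is at least $\Delta E(N)/2-1$. By Lemma 5, there is $c>0$ with $\liminf A_N(v)\ge2c$.

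**Step 3: the positive lower bound.** For an integer $m\ge1$, let $y$ be the point given by part 3 of Lemma 8, and put $M=\ell m+1$. As $Q\to\infty$,
$$u_n\to F_n(t_*,\phi_{(n-1)/\ell}\,y)\qquad(n\le M).$$
Summing the exponential bound in that lemma gives $\sum_{n\le M}|u_n-v_n|\le C$ once $Q$ is large in terms of $m$. So there is $N_0$, independent of $m$ and $Q$, such that
$$A_N(u)>c\qquad(N_0\le N\le M).$$
Given $N_1\ge N_0$, we require $M\ge N_1$.

**Step 4: times $N>M$.** Let $Y(s)=y$ for $0\le s\le m$, and $Y(s)=\phi_sy$ otherwise. By Lemma 8, the total variation of $Y$ is at most $C$. Put $\tilde u_n=F_n(t_n,Y(s_n))$.

For fixed $a$, the sequence $n\mapsto F_a(t_n,Y(s_n))$ has period $qQ$. One period of it contains at most $2q+1$ monotone runs of $s_n$, so its variation over a period is at most $C$. Applying Lemma 6(a) to each class modulo $q$, at both $N$ and $M$, we get
$$\Big|\sum_{M<n\le N}\mu(n)\tilde u_n\Big|\le\frac{CN}{\log2M}.$$

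If $u_n\ne\tilde u_n$, then $|s_n|\le m$. For $Q$ large in terms of $m$, this forces $|n-1-kQ/2|<M$ for some integer $k$. If $n>M$, then $k\ge1$. When $Q\ge4M$, at most $8MN/Q$ integers $n\in(M,N]$ satisfy this condition.

The sum over $n\le M$ is positive by Step 3. Therefore
$$A_N(u)\ge-\frac C{\log2M}-\frac{16M}Q\qquad(N>M).$$
Choose first $m$ and then $Q$ large enough to make the right side greater than $-\eta'$. ∎

### 3.3. Alternating between two factors

It suffices to treat $d=8$. For larger $d$, take the product with a translation whose frequencies are rationally independent of $1$ and of those constructed below.

We construct states $\sigma_k$, starting from $\sigma_1=\sigma_2=(\mathrm{id},0,0)$. Odd indices describe one copy of $\mathbb T^4$, and even indices describe another. Put
$$\eta_k=2^{-k-2}\min(1,c_1,\dots,c_{k-1}),$$
where $c_k$ and $M_k$ denote the constants $c$ and $N_0$ of Proposition 9 for $(\sigma_k,\eta_k)$. Enlarge the $M_k$ so that they increase strictly and $\tau(M_k)\le c_k/2$.

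At stage $k$ we know $\sigma_k$ and $\sigma_{k+1}$, and hence also $c_k,M_k,c_{k+1},M_{k+1}$. Use the proposition to choose $\sigma_{k+2}$ with $\operatorname{dist}(\sigma_k,\sigma_{k+2})<\eta_k$ and
$$\min_{M_k\le N\le M_{k+1}}A_N(\sigma_{k+2})>c_k,\qquad\inf_{N\ge M_k}A_N(\sigma_{k+2})>-\frac{c_{k+1}}4.\tag{4}$$

These conditions survive a sufficiently small rational perturbation of $\alpha_{k+2}$, by Lemma 6(b). We use this freedom to obtain minimality. Assign to each nonzero $\mathbf m\in\mathbb Z^4\times\mathbb Z^4$ its own stage $k$, chosen so that the component of $\mathbf m$ in the factor being changed is nonzero. At that stage, perturb $\alpha_{k+2}$ so that the scalar product of $\mathbf m$ with the current pair of translation vectors is not an integer. At later stages, take $\eta'$ and the perturbations so small that this remains true in the limit.

Since $\sum\eta_k<\infty$, along each parity $T_{\sigma_k}$ converges in $\mathrm{Diff}^\infty$, both $H_k$ and $H_k^{-1}$ converge uniformly, and $\alpha_k,z_k$ converge. The product of the two limits is a volume-preserving $C^\infty$ diffeomorphism $T=HS_\alpha H^{-1}$ of $\mathbb T^8$. Here $H$ is a homeomorphism and $S_\alpha$ is minimal.

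Let $z\in\mathbb T^8$ be the limiting base point and $x=H(z-\alpha)$. Let $f$ be the sum of the two copies of $f_0$. For $k\ge2$ and $M_k\le N\le M_{k+1}$, inequalities (4) at stages $k$ and $k-1$ give
$$A_N(f(T^nx))\ge A_N(\sigma_{k+2})+A_N(\sigma_{k+1})-\sum_{j>k}\eta_j\ge c_k-\frac{c_k}4-\frac{c_k}4\ge\tau(N).$$
Relabelling the coordinates completes the proof. ∎

## 4. Proof of Theorem 2

### 4.1. Planar maps near the identity

Fix a compactly supported smooth vector field $X$ on $\mathbb R^2$ that equals $(u,-v)$ on $[-3,3]^2$, and whose trajectory leaving this square at $(3,0)$ first returns at $(0,3)$. Put $\Omega=[-1,1]^2$ and $p=(2,0)$. Fix $g\in C_c^\infty(\mathbb R^2)$ with $g=0$ on $\Omega$ and $g=1$ near $p$. A *crossing* is a path in $\Omega$ joining its two vertical sides.

For small $\varepsilon>0$, the orbit of $p$ under $\exp(\varepsilon X)$ contains a point $p'\in\{0\}\times[2,5/2]$. Choose a small disc about $p'$ that misses the rest of this orbit and the strip $|v|\le1$. Let $Y$ be a smooth field supported in that disc which generates the rotations about $p'$ near $p'$. For small $\delta>0$ and $\beta\in[0,1]$, put
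$$P_\beta=\exp(\beta\delta Y)\circ\exp(\beta\varepsilon X),\qquad P=P_1 .$$

**Lemma 10.** (a) Every crossing has a subpath that $P_\beta$ maps to a crossing.

(b) For every sufficiently large integer $R$, every crossing has a subpath $\gamma$ such that $g=1$ on $P^R\gamma$ and $P^{2R}\gamma$ is a crossing.

*Proof.* On $\Omega$ we have $P_\beta(u,v)=(e^{\beta\varepsilon}u,e^{-\beta\varepsilon}v)$. This gives (a).

The orbit of $p$ under $P$ is its orbit under $\exp(\varepsilon X)$. Choose $0<i<j$ such that $p_-=P^{-i}p$ lies on the horizontal axis, $P^jp_-$ lies on the vertical axis, and both lie in the interior of $\Omega$.

The horizontal tangent vector at $p_-$ is carried along the homoclinic loop to a vertical vector at $p'$. There it is rotated by $\delta$, and afterwards it is multiplied by diagonal matrices. So the first coordinate of $P^j$ has nonzero $u$-derivative at $p_-$.

Hence there are a rectangle $B\subset\Omega$ centred at $p_-$ and $\eta>0$ with three properties: $g=1$ on $P^iB$; $P^jB\subset\Omega$; and $P^j$ sends the vertical sides of $B$ to opposite sides of the strip $|u|\le\eta$.

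Given a crossing, apply (a) $R-i$ times. The resulting crossing lies in $|v|\le e^{-(R-i)\varepsilon}$. For large $R$ it has a subpath in $B$ joining the vertical sides of $B$. The image of that subpath under $P^j$ contains a path across the strip $|u|\le e^{-(R+i-j)\varepsilon}$. The next $R+i-j$ iterates stretch this path to a crossing. ∎

### 4.2. Proof of part (a)

We construct $T$ and $f$ with compact support in $\mathbb R^3$. In dimension $d>3$, multiply $f$ and all the vector fields used by one nonnegative cutoff in the extra variables, equal to $1$ at the origin. In either case, place the construction in a chart and extend $T$ by the identity and $f$ by zero.

**The map.** Choose disjoint closed intervals $I_1<I_2<\cdots$ in $(0,1)$ accumulating at $1$. Choose smooth $b_k:\mathbb R\to[0,1]$ supported in $I_k$ and equal to $1$ on a nondegenerate closed interval $J_k$.

For $t\in I_k$, let $F_t$ be the map $P_{b_k(t)}$ built with parameters $\varepsilon_k,\delta_k$. For all other $t$, let $F_t=\mathrm{id}$. Choose first $\varepsilon_k$ and then $\delta_k$ so that $F_t(y)-y$ has $C^k$ norm at most $2^{-k}$ on $I_k\times\mathbb R^2$. Then $F(t,y)=(t,F_ty)$ is a compactly supported $C^\infty$ diffeomorphism. Let $R_1<R_2<\cdots$ be admissible in Lemma 10(b) for the corresponding parameters.

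Choose a smooth $a_0\ge0$ whose zero set consists exactly of $\mathbb R\setminus(0,1)$ and the midpoints of the $J_k$. Put
$$a=a_0+\sum_k\kappa_kb_k,\qquad0<\kappa_k\le2^{-k}/\|b_k\|_{C^k}.$$
Then $a$ is smooth and is positive exactly on $(0,1)$. Let $\chi\in C_c^\infty(\mathbb R^2)$ be nonnegative and equal to $1$ on a disc containing the supports of all the planar fields. Define
$$T=\exp\big(a(t)\chi(y)\partial_t\big)\circ F.$$
Let $f$ be a fixed compactly supported smooth function equal to $g(y)$ for $0\le t\le1$.

The function $t\circ T-t$ is nonnegative and vanishes only at fixed points. Its integral against any invariant probability measure is zero. So Lemma 7 applies.

**The orbit.** Fix $t(0)\in(0,\min I_1)$, and let $t(\cdot)$ solve $t'=a(t)$. For $y_0\in\Omega$ we have
$$T^n(t(0),y_0)=(t(n),y_n),\qquad y_{n+1}=F_{t(n)}y_n.$$
Let $[p_k,p_k']$ be the time interval during which $t(\cdot)\in J_k$. Since $a\ge a_0$, each of the transit times $p_1$ and $p_{k+1}-p_k'$ has a finite bound independent of all the $\kappa_j$. On the other hand,
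$$p_k'-p_k=\int_{J_k}\frac{dt}{a_0(t)+\kappa_k}\longrightarrow\infty\qquad(\kappa_k\to0).\tag{5}$$

Put $E_k=E_{1,2R_k}$. Call $\nu$ *selected* if, for some $k$, it belongs to $E_k$ and its window $[\nu-R_k,\nu+R_k]$ lies in $[p_k,p_k']$. These windows are disjoint, and $\mu$ vanishes on each window except at its centre.

Start with any crossing. Apply Lemma 10(b) across each window and Lemma 10(a) at every other step. This produces nested compact subpaths of the initial crossing. Let $y_0$ be a common point, and put $x=(t(0),y_0)$. Then $y_n\in\Omega$ outside the windows, and $g(y_\nu)=1$ for selected $\nu$. Consequently
$$\mu(n)f(T^nx)=\begin{cases}1&\text{if $n$ is selected},\\0&\text{otherwise.}\end{cases}$$

Let $N\le p_{k+1}$. Since $E_k\subset E_j$ for $j\le k$, every element of $E_k\cap[1,N]$ is selected unless it is within $R_k$ of $[0,p_1]$ or of some $[p_j',p_{j+1}]$ with $j\le k$. Thus
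$$\sum_{n\le N}\mu(n)f(T^nx)\ge E_k(N)-B_k,$$
where $B_k$ is independent of all the $\kappa_j$.

By Lemma 5, choose $N_k\ge k$ such that $E_k(N)-B_k\ge N\tau(N)$ for all $N\ge N_k$. By (5), choose $\kappa_{k-1}$ so small that $p_k\ge N_k$, for each $k\ge2$. The required inequality then holds on every interval $[p_k,p_{k+1}]$ with $k\ge2$. ∎

### 4.3. Proof of part (b)

We use two published results.

- Katok [8]: a $C^{1+\gamma}$ diffeomorphism of a closed surface with positive topological entropy has a hyperbolic horseshoe. Horseshoes persist under $C^1$ perturbations, so all $C^1$-nearby diffeomorphisms have positive entropy.
- El Abdalaoui, Kułaga-Przymus, Lemańczyk and de la Rue [6, Corollary 10]: if Sarnak's conjecture holds, then $A_N(f(T^nx))\to0$ uniformly in $x$, for every zero-entropy system and every continuous $f$.

Fix a closed manifold $M$ of dimension at most $2$ and an integer $j\ge2$. Let $\mathcal K_j$ be the set of zero-entropy diffeomorphisms $T$ such that $T$ and $T^{-1}$ have $C^{1+1/j}$ norm at most $j$. By Arzelà–Ascoli and Katok's theorem, $\mathcal K_j$ is compact in the $C^1$ topology. (In dimension one every diffeomorphism has zero entropy.) Let $\mathcal F_j\subset C(M)$ be the compact set of functions with $C^{1/j}$ norm at most $j$.

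Consider the map $(T,f,x)\mapsto(T,f,Tx)$ on $\mathcal K_j\times\mathcal F_j\times M$. Each ergodic measure is carried by one fibre $\{(T,f)\}\times M$, so this map has zero entropy. Apply the second result to the observable $(T,f,x)\mapsto f(x)$. We obtain
$$r_{M,j}(N):=\sup_{T\in\mathcal K_j,\ f\in\mathcal F_j,\ x\in M}|A_N(f(T^nx))|\longrightarrow0.$$
Up to diffeomorphism there are only countably many pairs $(M,j)$. A diagonal argument gives one rate $\tau_*$ with $r_{M,j}=o(\tau_*)$ for all of them. Every pair $(T,f)$ in the statement lies in some $\mathcal K_j\times\mathcal F_j$. ∎

## 5. Proof of Theorem 3

Write $\|\cdot\|$ for the distance to $0$ in a torus. Let $\lambda=(3+\sqrt5)/2$ be the expanding eigenvalue of $L$, and note that $\lambda<e$.

**The observable.** Put $g(y)=\sin^2\pi y_1+\sin^2\pi y_2$ and
$$f(s,\theta,y)=\sum_{j\in\mathbb Z}e^{-\cosh(s-j)}g(L^jy).$$
This function respects the identification defining $\mathcal M$. On bounded complex sets with $|\operatorname{Im}s|\le1$, the $j$th term is $O(\exp(-ce^{|j|}+C\lambda^{|j|}))$. Hence $f$ is real-analytic.

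We claim that there are constants $K,c_0,C_0>0$ with the following property. For every nonempty $K$-separated set $D\subset\mathbb Z$, some $y_D\in\mathbb T^2$ satisfies
$$0\le f(s,\theta,y_D)\le C_0\lambda^{-\operatorname{dist}(s,D)}\ \text{ for all }s,\qquad f(s,\theta,y_D)\ge c_0\ \text{ if }\operatorname{dist}(s,D)\le1.\tag{6}$$

To see this, project $(1,0)$ onto the unstable line of $L$ along the stable line. The image $w\in\mathbb T^2$ is nonzero, and $\|L^jw\|\ll\lambda^{-|j|}$. Put $y_D=\sum_{m\in D}L^{-m}w$. Then $\|L^jy_D\|\ll\lambda^{-\operatorname{dist}(j,D)}$, which gives the upper bound. If $K$ is large, then $\|L^my_D-w\|\le\|w\|/2$ for all $m\in D$. The term $j=m$ in the series for $f$ then gives the lower bound.

**Entropy and disjointness.** Suppose $1,\alpha_1,\alpha_2$ are rationally independent. We claim that $s(t)=o(t)$ along every forward trajectory, lifted to $\mathbb R\times\mathbb T^2\times\mathbb T^2$.

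This is clear if $s(t)$ is bounded. Otherwise, unique ergodicity of the linear flow on $\mathbb T^3$ gives, for every $B>0$,
$$t=\int_{s(0)}^{s(t)}\frac{ds}\rho\ge\big(s(t)-s(0)\big)\Big(\int_{\mathbb T^3}\min(1/\rho,B)+o(1)\Big).$$
Since $\rho$ vanishes to fourth order at the origin, $\int_{\mathbb T^3}1/\rho=\infty$. This proves the claim.

The displacement in $s$ during one unit of time is a continuous nonnegative function on $\mathcal M$, and it vanishes only at fixed points. Its Birkhoff averages tend to zero everywhere, so it has integral zero for every invariant probability measure. Lemma 7 therefore applies to $T_\alpha$.

**The parameters.** We will choose integers $a_1=2$ and $a_{k+1}\ge2a_k+10$, and put
$$\alpha_1=\sum_{k\text{ odd}}2^{-a_k},\qquad\alpha_2=\sum_{k\text{ even}}2^{-a_k},\qquad\theta_*=(\tfrac13,\tfrac13).$$
These frequencies are rationally independent of $1$ and of each other. Indeed, let $m_1,m_2\in\mathbb Z$ with $m_i\ne0$, and take a large $k\equiv i\pmod2$. Then $2^{a_{k-1}}(m_1\alpha_1+m_2\alpha_2)$ differs from an integer by $m_i2^{a_{k-1}-a_k}(1+o(1))$, so it is not an integer.

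Next we show that
$$\rho(s,\theta_*+s\alpha)\ge\delta_k:=2^{-4a_k-12}\qquad(0\le s\le a_{k+2}).\tag{7}$$
Let $i\equiv k\pmod2$, and let $j$ be an integer nearest to $s$. The number $j\alpha_i$ is within $2a_{k+2}2^{-a_{k+2}}\le2^{-a_k}/6$ of $2^{-a_k}\mathbb Z$. The distance from $1/3$ to this lattice is $2^{-a_k}/3$. Therefore
$$\|s\|+\|\tfrac13+s\alpha_i\|\ge\|\tfrac13+j\alpha_i\|\ge2^{-a_k}/6.$$
Since $|\sin\pi u|\ge2\|u\|$, we get $\rho\ge2^{-4a_k}/2916$, which proves (7).

Let $s(t)$ solve $s'=\rho(s,\theta_*+s\alpha)$ with $s(0)=0$. As $\rho\le1$, we have $s(t)\le t$. Hence
$$s'(t)\ge\delta_k\qquad(0\le t\le a_{k+2}).\tag{8}$$

We now choose the $a_k$ inductively. Given $a_k$, choose an integer $R_k$, larger than its predecessors, such that
$$\delta_kR_k\ge K+1,\qquad2\lambda C_0\sum_{h>R_k}\lambda^{-\delta_kh}\le\frac{c_0}2.$$
Put $E_k=E_{1,R_k}$. By Lemma 5, choose $a_{k+1}\in E_k$ with $a_{k+1}\ge2a_k+10$ and
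$$\frac{c_0}2E_k(N)\ge N\tau(N)+\sqrt N\qquad(N\ge a_{k+1}).\tag{9}$$

**The orbit.** Let
$$E=\bigcup_{k\ge1}\big(E_k\cap[a_{k+1},a_{k+2})\big),\qquad D=\{\lfloor s(\nu)\rfloor:\nu\in E\}.$$
Any two consecutive elements $\nu<\nu'$ of $E$ lie in $E_k\cap[a_{k+1},a_{k+2}]$ for some $k$. By (8), $D$ is $K$-separated. Put $x=(0,\theta_*,y_D)$.

By (6), the term $\mu(\nu)f(T_\alpha^\nu x)$ is at least $c_0$. If $\nu<n<\nu'$ and $\mu(n)\ne0$, then $h=\min(n-\nu,\nu'-n)$ exceeds $R_k$, and $\operatorname{dist}(s(n),D)\ge\delta_kh-1$. Thus
$$\sum_{\nu<n<\nu'}|\mu(n)f(T_\alpha^nx)|\le2\lambda C_0\sum_{h>R_k}\lambda^{-\delta_kh}\le\frac{c_0}2.$$
It follows that
$$\sum_{n\le N}\mu(n)f(T_\alpha^nx)\ge\frac{c_0}2E(N)-O(1).$$
For $a_{k+1}\le N<a_{k+2}$ we have $E(N)\ge E_k(N)-a_2$, because the sets $E_j$ decrease. Now (9) completes the proof. ∎

## 6. Proof of Theorem 4

**(a)** Put $\tau_1(N)=\tau(N)+(\log2N)^{-1/2}$. The sets
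$$U_k=\{n\in\mathbb Z:\ 3n-1\equiv2^k\ (\mathrm{mod}\ 2^{k+1})\},\qquad k\ge1,$$
are disjoint reduced residue classes. Choose $N_1<N_2<\cdots$ such that, for $N\ge N_k$, at least $N\tau_1(N)$ integers $n\in U_k\cap[1,N]$ have $\mu(n)=1$.

Let $B_k=\{n\in U_k\cap[1,N_{k+1}]:\mu(n)=1\}$, and let $q_k\ge4^kN_{k+1}^2$ be a power of two. Define
$$W=\bigcup_k(B_k+q_k\mathbb Z),\qquad\xi=2\cdot1_W-1.$$
The progressions $b+q_k\mathbb Z$ with $b\in B_k$ are pairwise disjoint. For $N\ge N_1$, their first positive terms contribute at least $N\tau_1(N)$ to $\sum_{n\le N}\mu(n)1_W(n)$. By (1), the remaining terms of one progression contribute
$$\ll\min\Big(\frac N{q_k},\frac N{\log^22N}\Big)\le\frac N{\sqrt{q_k}\,\log2N}.$$
Since $\sum_k|B_k|/\sqrt{q_k}\le1$, we obtain
$$A_N(\xi)\ge2\tau_1(N)-O(1/\log2N)\ge\tau(N)$$
for all large $N$.

Outside the class $3n\equiv1\pmod{2^{k+1}}$, the sequence $\xi$ has period $\max_{j\le k}q_j$. These exceptional classes have empty intersection, and their densities tend to zero. So $\xi$ is a regular Toeplitz sequence. Regular Toeplitz systems are minimal, uniquely ergodic, measurably isomorphic to their maximal equicontinuous factors (hence of zero entropy), and Möbius disjoint [5, §§2 and 4]. ∎

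**(b)** Abbreviate $A_N(g(T^nx))$ to $A_N(g)$. We first show that for every $M$ there is a real $h\in C(X)$ with
$$\|h\|_\infty\le1,\qquad A_N(h)\ge\tfrac12\quad(N\le M),\qquad A_N(h)\ge-\tfrac18\quad(N\ge1).\tag{10}$$

Set $M_1=M$. Given $M_j$, Tietze's theorem provides a real $g_j$ with $\|g_j\|_\infty\le1$ and $g_j(T^nx)=\mu(n)$ for $n\le M_j$. For $N\le M_j$, the average $A_N(g_j)$ is the proportion of squarefree integers up to $N$. This is at least $1-\sum_pp^{-2}>1/2$. By disjointness, choose $M_{j+1}>M_j$ such that $|A_N(g_j)|\le1/16$ for $N>M_{j+1}$. Each $N$ lies in at most one interval $(M_j,M_{j+1}]$, so $h=\frac1{16}\sum_{j=1}^{16}g_j$ satisfies (10).

Now choose $N_1<N_2<\cdots$ and functions $h_k$ inductively. Take $N_k$ so large that, for all $N>N_k$,
$$\tau(N)\le2^{-k-2},\qquad\Big|A_N\Big(\sum_{j<k}2^{-j}h_j\Big)\Big|\le2^{-k-3}.$$
Then let $h_k$ satisfy (10) with $M=N_k$. Put $f=\sum_{k\ge1}2^{-k}h_k$. For $N_k<N\le N_{k+1}$, separating the terms $j>k$, $j=k$ and $j<k$ gives
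$$A_N(f)\ge2^{-k-1}-2^{-k-3}-2^{-k-3}=2^{-k-2}\ge\tau(N).\qquad∎$$
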